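\documentclass[11pt,a4paper]{article}

\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\grad}{grad}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Mu}{\tilde{M}}
\newcommand{\TMu}{T^1\tilde{M}}
\newcommand{\bd}{\partial\tilde{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\dd}{\mathrm{d}}

\title{A covering proof of the unique ergodicity of horocyclic flows on nonpositively curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setlength{\parskip}{0.5ex plus 0.5ex minus 0.2ex}
\maketitle

\begin{abstract}
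We give a short and self-contained proof that every horocyclic flow of a nonflat compact nonpositively curved surface is uniquely ergodic, and that its invariant measure is carried by the horocycles containing a recurrent rank $1$ vector. Flat strips are allowed and need no separate treatment. Two invariant measures are compared directly by means of a covering by shadows, without Patterson-Sullivan theory and without a special parametrization of the horocycles.
\end{abstract}

\section{Introduction}

The horocyclic flow of a compact hyperbolic surface is minimal, by a theorem of G.~Hedlund \cite{Hedlund}, and uniquely ergodic, by a theorem of H.~Furstenberg \cite{Furstenberg}. B.~Marcus obtained unique ergodicity in variable negative curvature \cite{Marcus}, and S.~Burniol Clotet in nonpositive curvature \cite{BurniolEqui,BurniolNPC,BurniolNCP}. The purpose of this article is to give an elementary proof in the latter setting.

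A \textit{horocyclic flow} of a surface $M$ is a continuous flow on the unit tangent bundle $T^1M$ having the unstable horocycles as its orbits (the definitions are recalled in Section \ref{geometry}). We write $\Sigma_0$ for the union of the horocycles that contain a rank $1$ vector which is both positively and negatively recurrent for the geodesic flow.

\begin{theoremalpha}\label{main}
Let $M$ be a compact connected oriented Riemannian surface without boundary, whose curvature is nonpositive and not identically zero. Every horocyclic flow on $T^1M$ has exactly one invariant Borel probability measure, and this measure gives full measure to $\Sigma_0$.
\end{theoremalpha}

This statement contains the two main theorems of \cite{BurniolNPC}: the existence and uniqueness of an invariant probability measure carried by $\Sigma_0$, and unique ergodicity when there are no flat strips (a hypothesis that excludes flat tori). Unique ergodicity in the presence of flat strips was established later in \cite{BurniolNCP}. So it is the proof that is new here.

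The proofs in \cite{BurniolEqui,BurniolNPC,BurniolNCP} follow the method of Marcus, in the short form found by Y.~Coud\`ene \cite{Coudene}. Patterson-Sullivan theory and the ergodic theory of the Bowen-Margulis measure provide a parametrization of the horocycles which the geodesic flow expands uniformly. This parametrization degenerates on flat strips. It is therefore built on the noncompact set $\Sigma_0$, or on a quotient in which the strips are collapsed, and a further argument carries the conclusion back to the given flow.

We work instead on the space $\BB$ of Busemann functions of the universal cover $\Mu$, which is also the space of horocycles. It is a cylinder $\bd\times\reals$ on which the fundamental group $\Gamma$ acts, and unique ergodicity amounts to the following statement.

\begin{theoremalpha}\label{radon}
For $M$ as in Theorem \ref{main}, any two nonzero $\Gamma$-invariant Radon measures on $\BB$ are proportional.
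\end{theoremalpha}

The proof has two steps. Fix an open interval $I$, and consider the boxes $O\times I$, where $O$ is the shadow of a ball lying at distance about $T$ from the origin. Because the action on $\BB$ is minimal, each of these boxes is covered by a bounded number of $\Gamma$-images of any other, uniformly in $T$. An invariant measure thus gives them all roughly the same mass, and it follows that all nonzero invariant measures have the same null sets of the form $A\times I$. For the second step, we smooth two invariant measures in the $\reals$ direction. The positive and negative parts of their difference are again invariant, and a set $A\times I$ tells them apart unless one of them is zero.

Let us indicate the origin of the ingredients. The study of horocyclic flows through transverse measures, with minimality as an input, goes back to R.~Bowen and Marcus \cite{BowenMarcus}; see also \cite{Roblin}. Our covering lemma is a variant of D.~Sullivan's shadow lemma \cite{Sullivan} in which no measure appears, and it is used as covering numbers are in the theory of Haar measure. Invariant measures on spaces of horofunctions were studied by L.~Bowen for hyperbolic groups \cite{LBowen}, and by I.~Choi and D.~M.~Kim \cite{ChoiKim}, who prove a very general uniqueness theorem under a non-arithmeticity hypothesis. Both works first establish a quasi-invariance in the $\reals$ direction and then appeal to the theory of conformal or quasiconformal measures. Neither step is needed for Theorem \ref{radon}. The two geometric inputs, visibility and minimality, are due to P.~Eberlein \cite{Eberlein72,Eberlein77}. We include short proofs of both, so that the article relies only on textbook results.

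Section \ref{Section2} contains this geometric material. In Section \ref{Section3} we prove Theorem \ref{radon}. In Section \ref{Section4} we deduce Theorem \ref{main}, and we observe that the proof of unique ergodicity also applies to surfaces without conjugate points.

\section{On the space of Busemann functions}\label{Section2}

Throughout the article, $M$ is as in Theorem \ref{main}. We first fix the notation and list the standard facts that we use, for which we refer to \cite{Ballmann}. Then we prove visibility and minimality.

\subsection{Geometry of nonpositively curved surfaces}\label{geometry}

We write $M=\Mu/\Gamma$, and we denote by $d$ the distance on $\Mu$, by $B(x,r)$ the closed balls, by $K$ the curvature and by $g_t$ the geodesic flow. Fix an origin $o\in\Mu$ and let $D$ be the diameter of $M$. Every point of $\Mu$ is within distance $D$ of the orbit $\Gamma o$.

Let $\bd$ be the circle at infinity. For $x\in\Mu$ and $z\in\Mu\cup\bd$ distinct from $x$, let $[x,z]$ be the geodesic segment or ray from $x$ to $z$, and $V(x,z)$ its initial unit vector. The map $V$ is continuous, and it restricts to a homeomorphism $\Mu\times\bd\to\TMu$. The angle between $V(x,y)$ and $V(x,z)$ is denoted by $\angle_x(y,z)$. We use $\angle_o$ as a distance on $\bd$.

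A vector $v\in\TMu$ generates a geodesic $c_v$ and a \textit{Busemann function}
$$
b_v(x)=\lim_{t\to+\infty}\big(d(x,c_v(t))-t\big),
$$
whose \textit{center} is the point $c_v(+\infty)\in\bd$. Note that $b_{g_tv}=b_v+t$. Let $\BB$ be the set of all Busemann functions, with the topology of uniform convergence on compact sets. The following properties are standard.
\begin{enumerate}[label={(B\arabic*)}]
\item A function $b\in\BB$ with center $\xi$ is $C^1$, with $\grad b=-V(\,\cdot\,,\xi)$. Hence $b$ is $1$-Lipschitz and onto $\reals$, and $b(x)=b(q)+d(x,q)$ for all $q\in[x,\xi]$.
\item The map $v\mapsto b_v$ is continuous, and the map sending a function $b$ with center $\xi$ to $(\xi,b(o))$ is a homeomorphism from $\BB$ to $\bd\times\reals$.
\item The level sets of a Busemann function are properly embedded lines.
\end{enumerate}
We identify $\BB$ with $\bd\times\reals$ by (B2). The group $\Gamma$ acts on $\BB$ by $\gamma b=b\circ\gamma^{-1}$, and this action commutes with the translations $b\mapsto b+t$.

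The \textit{unstable horocycles} of $\TMu$ are the fibers of the $\Gamma$-equivariant map
$$
P:\TMu\to\BB,\qquad P(v)=b_{-v}.
$$
Explicitly, $P^{-1}(b)=\{\grad b(x)\mid b(x)=0\}$, which is a line by (B3). The unstable horocycles of $T^1M$ are the projections of these lines.

Finally, a vector $v$ has \textit{rank $1$} if and only if $K$ does not vanish identically along $c_v$. By the flat strip theorem, two distinct geodesics with the same endpoints at infinity bound a flat strip, so neither of them has rank $1$.

\subsection{Visibility}

The next lemma is the uniform visibility property of \cite{Eberlein72}.

\begin{lemma}\label{visibility}
For every $\theta>0$ there is $R_\theta>0$ with the following property. If $x,y\in\Mu$ and $z\in\Mu\cup\bd$ satisfy $\angle_x(y,z)\ge\theta$, then $[y,z]$ meets $B(x,R_\theta)$.
\end{lemma}

\begin{proof}
We may assume that $z\in\Mu$, since the other case follows by letting a point tend to $z$ along $[x,z]$. Suppose that $[y,z]$ misses $B(x,R)$. The solid triangle $xyz$ then contains the image by $\exp_x$ of a Euclidean sector of radius $R$ and angle $\theta$, and this sector contains a disk of radius $r=\frac R2\sin\frac\theta2$. As $\exp_x^{-1}$ is $1$-Lipschitz, the triangle contains a ball of radius $r$, hence a $\Gamma$-image of $B(o,r-D)$. The Gauss-Bonnet formula gives $\int_{B(o,r-D)}|K|\le\pi$. But $\int_{\Mu}|K|=\infty$, because $\Gamma$ is infinite and $M$ is not flat. So $R$ is bounded in terms of $\theta$.
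\end{proof}

\begin{lemma}\label{consequences}
\begin{enumerate}[label={(\roman*)}]
\item For fixed $r$, the angle at $o$ subtended by $B(y,r)$ tends to $0$ as $d(o,y)\to\infty$.
\item Let $b,b'\in\BB$ have centers $\xi,\xi'$ with $\angle_x(\xi,\xi')\ge2\theta>0$. For all $y\in\Mu$,
\begin{align}
\max\{b(y)-b(x),\,b'(y)-b'(x)\}&\ge d(x,y)-2R_\theta,\label{max}\\
b(y)+b'(y)&\ge b(x)+b'(x)-2R_\theta.\label{sum}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $d(o,y)>r+R_\theta$ and $z\in B(y,r)$, then $[y,z]$ misses $B(o,R_\theta)$, so $\angle_o(y,z)<\theta$.

(ii) We may assume that $y\ne x$ and, by symmetry, that $\angle_x(y,\xi)\ge\theta$. Take $q\in[y,\xi]\cap B(x,R_\theta)$. Then $b(y)=b(q)+d(y,q)\ge b(x)+d(x,y)-2R_\theta$, which gives (\ref{max}). Adding $b'(y)\ge b'(x)-d(x,y)$, we obtain (\ref{sum}).
\end{proof}

\subsection{Minimality}

The following result is equivalent to the minimality of horocyclic flows \cite[Theorem 4.5]{Eberlein77}. The proof follows a classical scheme (see \cite{Ghys} for constant curvature), which is to show that a minimal set meets all its translates.

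\begin{proposition}\label{minimality}
Every $\Gamma$-orbit in $\BB$ is dense.
\end{proposition}

\begin{proof}
By (B1), every orbit meets each of the compact sets $\{b\mid |b(o)-t|\le D\}$, $t\in\reals$. Hence, by Zorn's lemma, there is a minimal nonempty closed invariant set $Z\subset\BB$. We have to show that $Z=\BB$.

The elements of $Z$ have at least two different centers. Otherwise $\Gamma$ would fix a point $\xi\in\bd$, and $V(\,\cdot\,,\xi)$ would induce a continuous unit vector field on $M$, whose Euler characteristic is negative by the Gauss-Bonnet formula.

\textbf{Invariance by translations.} Fix $s\in\reals$, and choose $b_n\in Z$ with $b_n(o)\to-\infty$. After passing to a subsequence, there is $b\in Z$ whose center $\xi$ differs from the center $\xi_n$ of $b_n$ for every $n$. Pick a point $y$ on the line $L=b^{-1}(0)$. Then $b_n(y)\to-\infty$, while each $b_n$ is unbounded above on $L$ by (\ref{max}). So for large $n$ there is $x_n\in L$ with $b_n(x_n)=s$.

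If $\angle_{x_n}(\xi,\xi_n)\ge2\theta>0$, then (\ref{sum}) gives $b_n(y)\ge s-2R_\theta$, which fails for large $n$. Therefore $\angle_{x_n}(\xi,\xi_n)\to0$. Take $\gamma_n\in\Gamma$ with $\gamma_nx_n\in B(o,D)$. Along a subsequence, $\gamma_nx_n$ converges to a point $x$, and $\gamma_nb$ and $\gamma_nb_n$ converge to elements $b'$ and $b''$ of $Z$. These have the same center, and $b'(x)=0$, $b''(x)=s$, so $b''=b'+s$. The minimal sets $Z$ and $Z+s$ intersect, hence they are equal.

\textbf{Conclusion.} We now have $Z=\Lambda\times\reals$, where $\Lambda\subset\bd$ is closed, invariant, and contains two points making an angle $2\theta>0$ at $o$. Given $\zeta\in\bd$, choose $\gamma_n\in\Gamma$ such that $\gamma_no$ goes to infinity within distance $D$ of $[o,\zeta]$. One of the two points, call it $\eta_n$, satisfies $\angle_o(\gamma_n^{-1}o,\eta_n)\ge\theta$. By Lemma \ref{visibility}, the ray $[o,\gamma_n\eta_n]$ meets $B(\gamma_no,R_\theta)$. So $\gamma_n\eta_n\to\zeta$ by Lemma \ref{consequences}(i), and $\zeta\in\Lambda$.
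\end{proof}

\section{Invariant measures on the space of Busemann functions}\label{Section3}

In this section we prove Theorem \ref{radon}. By an \textit{invariant measure} we mean a $\Gamma$-invariant Borel measure on $\BB$ which is finite on compact sets. By Proposition \ref{minimality}, a nonzero invariant measure has full support.

\subsection{A covering lemma}

Let $R=\max\{D,R_{\pi/2}\}$. The \textit{shadow} of $\gamma\in\Gamma$ is the closed set
$$
O_\gamma=\{\xi\in\bd\mid [o,\xi]\text{ meets }B(\gamma o,R)\}.
$$
For $T>D$, we consider the finite set $\Gamma_T=\{\gamma\in\Gamma\mid |d(o,\gamma o)-T|\le D\}$.

\begin{lemma}\label{shadows}
The shadows $O_\gamma$, $\gamma\in\Gamma_T$, cover $\bd$ with multiplicity at most a constant $k$ independent of $T$. Their maximal diameter tends to $0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Let $z$ be the point of $[o,\xi]$ at distance $T$ from $o$. If $d(\gamma o,z)\le D$, then $\gamma\in\Gamma_T$ and $\xi\in O_\gamma$. Conversely, if $\gamma\in\Gamma_T$ and $\xi\in O_\gamma$, then $d(\gamma o,z)\le2R+D$. The number of such $\gamma$ is bounded independently of $z$, since the action is proper and cocompact. The last assertion is Lemma \ref{consequences}(i).
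\end{proof}

The next lemma is the main point of the article.

\begin{lemma}\label{covering}
For every nonempty bounded open interval $I$, there is an integer $N$ such that, for all $T>D$ and all $\gamma,\gamma'\in\Gamma_T$, the set $O_\gamma\times I$ is covered by $N$ images of $O_{\gamma'}\times I$ under elements of $\Gamma$.
\end{lemma}

\begin{proof}
We bring each box back to a fixed part of $\BB$. For $\gamma\in\Gamma_T$, set $x=\gamma^{-1}o$ and
$$
W_\gamma=\gamma^{-1}(O_\gamma\times I)+T .
$$
A function $b$ with center $\xi$ belongs to $W_\gamma$ if and only if $[x,\xi]$ meets $B(o,R)$ and $b(x)-T\in I$. Since translations commute with $\Gamma$, it suffices to cover $W_\gamma$ by $N$ images of $W_{\gamma'}$.

\textbf{The sets $W_\gamma$ lie in a fixed compact set.} Let $b\in W_\gamma$ have center $\xi$, and take $q\in[x,\xi]\cap B(o,R)$. We have $b(q)=b(x)-d(x,q)$ and $|d(x,q)-T|\le R+D$. So $W_\gamma$ is contained in
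$$
Q=\{b\in\BB\mid |b(o)|\le\sup\nolimits_{t\in I}|t|+2R+D\}.
$$

\textbf{The sets $W_\gamma$ contain balls of a fixed radius.} By (B2), the topology of $\BB$ is given by the distance
$$
d_\BB(b,b')=\angle_o(\xi,\xi')+\max_{B(o,R)}|b-b'|,
$$
where $\xi,\xi'$ are the centers of $b,b'$. Fix $a\in I$ and $0<\varepsilon<\pi/2$ with $(a-\varepsilon,a+\varepsilon)\subset I$. Let $\xi_0$ be the endpoint of the ray from $x$ through $o$, and let $b_0\in W_\gamma$ be the function with center $\xi_0$ and $b_0(x)=T+a$.

Suppose that $b$ has center $\xi$ and that $d_\BB(b,b_0)<\varepsilon$. Then $\angle_o(x,\xi)>\pi/2$, so $[x,\xi]$ contains a point $q\in B(o,R)$ by Lemma \ref{visibility}. Both functions are $1$-Lipschitz, and $b(x)=b(q)+d(x,q)$, $b_0(x)=b_0(o)+d(x,o)$. Hence
$$
b(q)-b_0(q)\le b(x)-b_0(x)\le b(o)-b_0(o).
$$
This gives $|b(x)-T-a|<\varepsilon$, so $b\in W_\gamma$. Thus $W_\gamma$ contains the open ball of radius $\varepsilon$ around a point of $Q$.

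\textbf{Conclusion.} Cover $Q$ by finitely many open balls $U_1,\dots,U_m$ of radius $\varepsilon/2$. By Proposition \ref{minimality} and compactness, there is $N$ such that, for each $i$, the set $Q$ is covered by $N$ images of $U_i$. None of these choices depends on $T$. Now $W_\gamma\subset Q$, and $W_{\gamma'}$ contains one of the $U_i$.
\end{proof}

\subsection{Comparison of two invariant measures}

\begin{proposition}\label{comparison}
Let $\mu,\nu$ be nonzero invariant measures and $I$ a nonempty bounded open interval. There is $C>0$ such that $\mu(A\times I)\le C\,\nu(A\times I)$ for every Borel set $A\subset\bd$.
\end{proposition}

\begin{proof}
Write $\bar\mu(A)=\mu(A\times I)$ and $\bar\nu(A)=\nu(A\times I)$. These measures on $\bd$ are finite and nonzero, and we may rescale them to have mass $1$. For $\gamma\in\Gamma_T$, Lemma \ref{covering} gives $\bar\mu(O_\gamma)\le N\bar\mu(O_{\gamma'})$ and $\bar\nu(O_{\gamma'})\le N\bar\nu(O_\gamma)$ for all $\gamma'\in\Gamma_T$. Averaging over $\gamma'$ and using Lemma \ref{shadows}, we get
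$$
\bar\mu(O_\gamma)\le\frac{kN}{\#\Gamma_T},\qquad \frac1{\#\Gamma_T}\le N\bar\nu(O_\gamma),
$$
so $\bar\mu(O_\gamma)\le kN^2\bar\nu(O_\gamma)$.

Let $A$ be compact, and let $A_T$ be the union of the shadows $O_\gamma$, $\gamma\in\Gamma_T$, that meet $A$. Summing over these shadows, we obtain $\bar\mu(A)\le k^2N^2\bar\nu(A_T)$. Their diameters tend to $0$, so $\bar\nu(A_T)\to\bar\nu(A)$ as $T\to\infty$. This proves the inequality for compact sets, and the general case follows by inner regularity.
\end{proof}

\subsection{Uniqueness}

The constant $C$ depends on $I$, so Proposition \ref{comparison} does not directly say that $\mu$ is absolutely continuous with respect to $\nu$. After smoothing in the $\reals$ direction, a single interval will be enough.

\begin{proof}[Proof of Theorem \ref{radon}]
Let $\mu_1,\mu_2$ be nonzero invariant measures. Choose a continuous function $w>0$ on $\reals$ such that $w(t)\,\dd(\mu_1+\mu_2)(\xi,t)$ is finite, and let $\sigma$ be the projection of this measure to $\bd$. By disintegration, $\dd\mu_i(\xi,t)=\dd\mu_{i,\xi}(t)\,\dd\sigma(\xi)$ for Borel families of Radon measures $\mu_{i,\xi}$ on $\reals$.

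Let $\chi\ge0$ be a continuous compactly supported function on $\reals$ with integral $1$, and set
$$
\mu_i^\chi(E)=\int_\reals\chi(s)\,\mu_i(E-s)\,\dd s .
$$
This is a nonzero invariant measure, because translations commute with $\Gamma$. Its density with respect to $\sigma\otimes\dd t$ is $f_i(\xi,t)=\int\chi(t-u)\,\dd\mu_{i,\xi}(u)$, which is continuous in $t$.

Choose $c>0$ such that $\mu_1^\chi$ and $c\mu_2^\chi$ give the same mass to $\bd\times(0,1)$, and put $f=f_1-cf_2$. The measures
$$
\omega_\pm=\max\{\pm f,0\}\;\sigma\otimes\dd t
$$
are the positive and negative parts of $\mu_1^\chi-c\mu_2^\chi$, so they are invariant. They give the same mass to $\bd\times(0,1)$. Since nonzero invariant measures have full support, either both are zero or neither is.

Suppose that neither is zero. As $f$ is continuous in $t$, the set $\{f>0\}$ is the countable union of the Borel sets $A_I\times I$, where $I$ ranges over the open intervals with rational endpoints and
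$$
A_I=\{\xi\in\bd\mid f(\xi,\cdot\,)>0\text{ on }\bar I\,\}.
$$
So $\omega_+(A_I\times I)>0$ for some $I$, whereas $\omega_-(A_I\times I)=0$. This contradicts Proposition \ref{comparison}.

Hence $\mu_1^\chi$ and $\mu_2^\chi$ are proportional for every $\chi$. When the support of $\chi$ shrinks to $\{0\}$, the measure $\mu_i^\chi$ converges to $\mu_i$ on continuous compactly supported functions. Therefore $\mu_1$ and $\mu_2$ are proportional.
\end{proof}

\section{Unique ergodicity of horocyclic flows}\label{Section4}

We now fix a horocyclic flow $h_s$ on $T^1M$ and prove the two assertions of Theorem \ref{main} in turn.

\subsection{From the flow to the space of Busemann functions}\label{flow}

The passage from invariant measures to transverse measures is classical \cite{BeboutoffStepanoff}. It is particularly simple here, because the lifted flow has a global section.

\begin{proposition}\label{ue}
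The flow $h_s$ is uniquely ergodic.
\end{proposition}

\begin{proof}
Lift $h_s$ to a continuous flow $\tilde h_s$ on $\TMu$ commuting with $\Gamma$. The continuous path $s\mapsto P(\tilde h_sv)$ takes its values in the countable set $\Gamma P(v)$, so it is constant. Each fiber of $P$ is thus a line preserved by the flow and without fixed points, and $\reals$ acts simply transitively on it.

The formula $S(b)=g_{-b(o)}(\grad b(o))$ defines a continuous section of $P$. So the map $(b,s)\mapsto\tilde h_s(S(b))$ is a continuous bijection from $\BB\times\reals$ to $\TMu$, and a homeomorphism by invariance of domain. In these coordinates, the flow translates the second variable, and its invariant Radon measures are the products $\mu\otimes\dd s$. An element $\gamma\in\Gamma$ acts by $(b,s)\mapsto(\gamma b,s+u_\gamma(b))$ for some continuous function $u_\gamma$, so it sends $\mu\otimes\dd s$ to $\gamma_*\mu\otimes\dd s$.

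Consequently, every $h_s$-invariant probability measure on $T^1M$ lifts to $\mu\otimes\dd s$ for some nonzero invariant measure $\mu$ on $\BB$. By Theorem \ref{radon} there is at most one such probability measure. There is at least one by the Krylov-Bogolyubov theorem.
\end{proof}

\subsection{Recurrent vectors of rank $1$}

It remains to locate the invariant measure. As in \cite{BurniolNPC}, we apply the Poincar\'e recurrence theorem to a measure invariant by the geodesic flow. This measure comes from the usual product construction of \cite{Sullivan,Knieper}, but we only need to know that it is finite and nonzero.

\begin{proposition}\label{recurrence}
The set $\Sigma_0$ contains a Borel set of full measure for the $h_s$-invariant probability measure.
\end{proposition}

\begin{proof}
Let $\mu\otimes\dd s$ be the lift of this measure, as in Section \ref{flow}. Translates of $\mu$ are invariant measures. By Theorem \ref{radon}, there are constants $\kappa(t)$ such that $\mu(E+t)=\kappa(t)\mu(E)$ for all Borel sets $E$, and clearly $\kappa(t)\kappa(-t)=1$. Hence $\mu\otimes\mu$ is preserved by the maps $(b,b')\mapsto(b-t,b'+t)$.

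Let $\mathcal R\subset\TMu$ be the set of rank $1$ vectors. It is open, nonempty, and invariant by $\Gamma$ and $g_t$. Consider the continuous $\Gamma$-equivariant map
$$
\Psi:\TMu\times\reals\to\BB\times\BB,\qquad \Psi(v,r)=(b_{-v},\,b_v+r),
$$
which satisfies $\Psi(g_tv,r)=(b_{-v}-t,\,b_v+r+t)$. It is injective on $\mathcal R\times\reals$. Indeed, the centers of the two functions determine the rank $1$ geodesic by the flat strip theorem, the first function then determines $v$, and the second determines $r$. Both $\mathcal R\times\reals$ and $\BB\times\BB$ are $4$-manifolds, so $\Psi$ maps $\mathcal R\times\reals$ homeomorphically onto an open set, by invariance of domain. We can therefore define a Borel measure on $\TMu$ by
$$
\lambda(E)=(\mu\otimes\mu)\big(\Psi((E\cap\mathcal R)\times(0,1))\big).
$$
It is carried by $\mathcal R$, finite on compact sets, and invariant by $\Gamma$ and $g_t$. It is nonzero because $\mu$ has full support. So it induces a nonzero finite $g_t$-invariant measure on $T^1M$.

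By the Poincar\'e recurrence theorem and inner regularity, there is a compact set $F\subset\mathcal R$ with $\lambda(F)>0$ whose elements project to vectors recurrent in both directions. Since $\Psi(F\times(0,1))\subset P(F)\times\BB$, we have $\mu(P(F))>0$. The restriction of $\mu$ to the $\sigma$-compact set $Y=\Gamma P(F)$ is then a nonzero invariant measure, and Theorem \ref{radon} forces $\mu(\BB\setminus Y)=0$. The projection of $P^{-1}(Y)$ to $T^1M$ is a $\sigma$-compact subset of $\Sigma_0$ of full measure.
\end{proof}

Propositions \ref{ue} and \ref{recurrence} together prove Theorem \ref{main}.

\subsection{A remark on surfaces without conjugate points}

Proposition \ref{ue} was deduced from the properties of $V$ stated in Section \ref{geometry}, properties (B1)--(B3), Lemma \ref{visibility}, and the negativity of the Euler characteristic. The sign of the curvature played no other role. All these facts remain true on a compact connected oriented surface of genus at least $2$ without conjugate points \cite{Eberlein72,Eberlein77,Eschenburg}; see the summary in \cite[Section 2]{BurniolNCP}. The same proof therefore shows that every horocyclic flow of such a surface is uniquely ergodic. This is the main theorem of \cite{BurniolNCP} without its hypothesis that the Green bundles are continuous.

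\end{document}
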